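\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp Lazarev--Lieb theorems]{Sharp Lazarev--Lieb theorems:\\ $L^2$-orthogonality via rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

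\begin{abstract}
Frick and Superdock showed that an odd, $L^1$-continuous map from $C^\infty([0,1];S^1)$ to $\R^n$ has a zero of $W^{1,1}$-norm at most $1+\pi n$. We show that the optimal bound is $1+2\pi\lfloor n/2\rfloor$. For the original problem of Lazarev and Lieb, annihilating $n$ complex-valued functions, we lower the bound from $1+2\pi n$ to $1+\pi n+\varepsilon$, which is optimal too. We also answer two questions of Frick and Superdock by finding the coindex and the homotopy type of the space of smooth circle-valued functions with a given norm bound. This space is homotopy equivalent to a compact space of rational functions with a bounded number of zeros and poles.
\end{abstract}

\maketitle

\section{Introduction}

By a 1965 theorem of Hobby and Rice~\cite{hobby}, any $n$ real integrable functions on $[0,1]$ are annihilated by a function with values $\pm1$ that changes sign at most $n$ times. In 2013 Lazarev and Lieb found a smooth counterpart, with values in the unit circle $S^1\subset\C$:

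\begin{theorem}[Lazarev and Lieb~\cite{lazarev}]\label{ll}
For any $f_1,\dots,f_n\in L^1([0,1];\C)$ some $h\in C^\infty([0,1];S^1)$ satisfies
$$\int_0^1 f_j(x)h(x)\,dx=0\qquad\text{for } j=1,\dots,n.$$
\end{theorem}

The role of the number of sign changes is now played by the length of the curve $h$, or equivalently by
$$\|h\|_{W^{1,1}}=1+\int_0^1|h'(x)|\,dx.$$
Rutherfoord~\cite{rutherfoord} showed that $\|h\|_{W^{1,1}}\le 1+5\pi n$ can be achieved. Frick and Superdock~\cite{fs} obtained $1+2\pi n$, and $1+\pi(2n-1)+\varepsilon$ for real-valued $f_j$. They also gave real-valued $f_j$ for which every solution has norm greater than $1+\pi n$. As far as we know, these are the best bounds in the literature. The bound $1+2\pi n$ comes from a nonlinear theorem. Call a map $\psi$ \emph{odd} if $\psi(-h)=-\psi(h)$ for all $h$.

\begin{theorem}[Frick and Superdock~\cite{fs}]\label{fs}
Every odd map $\psi\colon C^\infty([0,1];S^1)\to\R^n$ that is continuous in the $L^1$-norm has a zero $h$ with $\|h\|_{W^{1,1}}\le1+\pi n$.
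\end{theorem}

We find the optimal bound in both theorems. For $n=1$ the map $\psi$ already vanishes at a constant function. The remaining cases are covered by our main result, whose two halves are proved in Sections~\ref{sec:spheres} and~\ref{sec:lower}:

\begin{theorem}\label{main}
Let $n\ge2$. Every odd map $\psi\colon C^\infty([0,1];S^1)\to\R^n$ that is continuous in the $L^1$-norm has a zero $h$ with
$$\|h\|_{W^{1,1}}<1+2\pi\lfloor n/2\rfloor .$$
Conversely, for each $\varepsilon>0$ there is such a map, which is even Lipschitz in the $L^1$-norm, with no zero of norm at most $1+2\pi\lfloor n/2\rfloor-\varepsilon$.
\end{theorem}

So the constant in Theorem~\ref{fs} drops by $\pi$ for odd $n$ and cannot be lowered for even $n$. In particular, no theorem about general odd maps to $\C^n$ can lower the constant $1+2\pi n$ in Theorem~\ref{ll}. Linear maps, however, need only half the length, as we show in Section~\ref{sec:linear}:

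\begin{theorem}\label{linear}
Let $f_1,\dots,f_n\in L^1([0,1];\C)$ and $\varepsilon>0$. Then the function $h$ in Theorem~\ref{ll} can be chosen with
$$\|h\|_{W^{1,1}}<1+\pi n+\varepsilon.$$
\end{theorem}

By the example of Frick and Superdock~\cite[Thm.~6.1]{fs} this is optimal for every $n\ge1$, for real-valued as well as complex-valued $f_j$, and $\varepsilon$ cannot be removed.

Behind Theorem~\ref{main} is the topology of the spaces
$$Z_a=\{h\in C^\infty([0,1];S^1):\|h\|_{W^{1,1}}\le1+2\pi a\},\qquad a\in\R,$$
which carry the $L^1$-metric and the action of $S^1$ by scalar multiplication. The \emph{coindex} $\coind Z_a$ is the largest $d$ for which there is a continuous odd map $S^d\to Z_a$. For $Y_n=Z_{n/2}$ Frick and Superdock proved $n\le\coind Y_n\le 2n-1$, and they asked for the exact coindex and for the homotopy type~\cite[Section~1 and Problem~6.3]{fs}. We show in Section~\ref{sec:lower} that
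$$\coind Y_n=2\lfloor n/2\rfloor+1.$$

To describe the homotopy type, write $[r]=r/|r|$ for a nonzero complex rational function $r$, and regard $[r]$ as an element of $L^1$ of the unit disc. It determines $r$ up to a positive factor, by the open mapping theorem. Let
$$\cR_m=\{[A/B]: A,B\in\C[\zeta]\setminus\{0\},\ \deg A+\deg B\le m\}.$$
This is a compact space on which $S^1$ acts by scalar multiplication. In it, zeros and poles can cancel each other or escape to infinity. In Section~\ref{sec:homotopy} we prove:

\begin{theorem}\label{homotopy}
For every real $a\ge0$ there is an $S^1$-equivariant homotopy equivalence $\cR_{\lfloor a\rfloor}\to Z_a$. In particular, $Y_n\simeq\cR_{\lfloor n/2\rfloor}$.
\end{theorem}

For instance, $Y_1\simeq S^1$ and $Y_2\simeq Y_3\simeq S^2\vee S^3\vee S^3$. No $Y_n$ with $n\ge2$ is homotopy equivalent to a sphere; see Corollary~\ref{cor:top}.

Like Pinkus~\cite{pinkus} and Frick and Superdock, we find zeros with the Borsuk--Ulam theorem. From~\cite{fs} we also take the idea of smoothing a jump of the phase over a width that shrinks to zero. In place of their motion planning induction we use the factorization of polynomials, as in the classical identification of $\C P^m$ with a symmetric power of $S^2$. The lower bound and the homotopy type rest on one observation: the phases of an $L^1$-convergent sequence in $Z_a$ converge, modulo constants, unless the limit lies in $Z_{a-1}$.

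\section{Phases of bounded variation}\label{sec:phases}

We begin by making this observation precise. Let $Z=C^\infty([0,1];S^1)$, a topological group under pointwise multiplication that contains $S^1$ as the constants. All function spaces carry the $L^1$-metric, and functions that agree almost everywhere are identified. Note that $Z_a=\emptyset$ for $a<0$. We write $\e(u)=\exp(2\pi iu)$.

For $u\in L^1([0,1];\R)$ let $\Var u$ be the total mass of the distributional derivative of $u$ on $(0,1)$. We use two standard facts: $\Var$ is lower semicontinuous, and the functions with mean zero and $\Var u\le a$ form a compact set (Helly's selection theorem).

For $\sigma\in(0,1]$ define $M_\sigma u$ by extending $u$ to an even function of period $2$, convolving with a standard even mollifier of width $\sigma$, and restricting to $[0,1]$. Then $M_\sigma u$ is smooth, has the same mean as $u$, and satisfies $\Var M_\sigma u\le\Var u$. With $M_0u=u$, the map $(\sigma,u)\mapsto M_\sigma u$ is continuous on $[0,1]\times L^1$.

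\begin{definition}
Let $P$ be the group of smooth real functions on $[0,1]$ with mean zero. Let $G$ be the group of real step functions with mean zero whose jumps are integers. Set
$$X=P+G\subset L^1([0,1];\R),\qquad X_a=\{u\in X:\Var u\le a\}.$$
\end{definition}

Each $u\in X$ is uniquely a sum $g+k$ with $g\in P$ and $k\in G$, although $g$ and $k$ do not depend continuously on $u$. We have $\Var u=\Var g+\Var k$. Since $\e(k)$ is constant, $\e(u)$ lies in $Z$, and
$$\|\e(u)\|_{W^{1,1}}=1+2\pi\Var g.$$
The homomorphism $\e\colon X\to Z$ is Lipschitz.

\begin{proposition}\label{lift}
Let $a\ge0$. The map $\pi_a\colon S^1\times X_a\to Z$ given by $\pi_a(z,u)=z\,\e(u)$ is closed and has image $Z_a$. In particular, $Z_a$ is closed in $Z$. Each point of $Z_a\setminus Z_{a-1}$ has exactly one preimage.
\end{proposition}

\begin{proof}
Every $h\in Z$ can be written uniquely as $z\,\e(g)$ with $z\in S^1$ and $g\in P$. Together with the formulas above, this shows that the image is $Z_a$. If $\pi_a(z,g+k)\notin Z_{a-1}$, then $\Var g>a-1$. Hence $\Var k<1$, so $k=0$, and the preimage is unique.

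To show that $\pi_a$ is closed, suppose $\pi_a(z_i,u_i)\to h\in Z$. It suffices to find a subsequence of $(z_i,u_i)$ that converges in $S^1\times X_a$. By Helly's theorem we may assume $z_i\to z$ and $u_i\to u$, where $u$ has mean zero, $\Var u\le a$, and $z\,\e(u)=h$. Write $h=z'\e(g)$ with $g\in P$. Then $u-g$ has mean zero and finite variation, and it takes values in a single coset of $\Z$ almost everywhere. Thus $u-g\in G$, and so $u\in X_a$.
\end{proof}

\begin{corollary}\label{theta}
For every $a\ge0$ there is a continuous odd map $\theta_a\colon Z_a\setminus Z_{a-1}\to S^1$.
\end{corollary}

\begin{proof}
Over $Z_a\setminus Z_{a-1}$ the map $\pi_a$ is a continuous closed bijection. Let $\theta_a$ be the first coordinate of its inverse.
\end{proof}

\section{Constructing spheres from polynomials}\label{sec:spheres}

In this section we prove the first half of Theorem~\ref{main}. We match each linear polynomial with a smoothed jump of the phase by less than one full turn, and then multiply.

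Both kinds of objects are parametrized by the square $Q=[0,1]^2$, whose interior we denote by $Q^\circ$. For $p=(s,t)\in Q$ let
$$q(p)=s+(1-s)\e(t).$$
Then $q$ maps $\partial Q$ to $S^1$. It maps $Q^\circ$ bijectively onto the open unit disc, since each point of that disc lies on exactly one chord ending at $1$.

Fix a smooth nondecreasing $\tau\colon\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Put $w=s(1-s)(1-t)$ and define $c_p\colon[0,1]\to\R$ by
$$c_p(x)=\begin{cases}t\,\tau\big((x-s)/w\big)&\text{if }w>0,\\ t\,\mathbf 1_{[s,1]}(x)&\text{if }w=0.\end{cases}$$
The map $p\mapsto c_p$ is continuous into $L^1$. This is clear where $w>0$, and where $w=0$ it follows from the estimate $\|c_p-t\mathbf 1_{[s,1]}\|_1\le2w$, valid on all of $Q$. For $p\in Q^\circ$ the function $c_p$ is smooth and $\Var c_p=t<1$. For $p\in\partial Q$ the function $\e(c_p)$ is the constant $q(p)$: both equal $\e(t)$ on the side $s=0$, and both equal $1$ on the other three sides. So we have a continuous map
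$$\eta\colon Q\to Z,\qquad \eta(p)=\e(c_p).$$

Next let $\cR=\bigcup_m\cR_m$, with the $L^1$-metric of the unit disc. This is also a topological group containing $S^1$. By dominated convergence, $[A]$ depends continuously on the coefficients of a nonzero polynomial $A$ of bounded degree. So we have a continuous map
$$\rho\colon Q\to\cR,\qquad\rho(p)=\big[(1-|q(p)|)\,\zeta+q(p)\big].$$
For $p\in\partial Q$, again $\rho(p)$ is the constant $q(p)$. As $p$ runs through $Q^\circ$, the root $-q(p)/(1-|q(p)|)$ runs through $\C$ exactly once. Hence each element of $\cR$ is uniquely a finite product $z\prod_{p\in Q^\circ}\rho(p)^{n_p}$ with $z\in S^1$ and $n_p\in\Z$. It lies in $\cR_m$ if and only if $\sum|n_p|\le m$.

\begin{definition}
Let $\Phi\colon\cR\to Z$ be the group homomorphism
$$\Phi\Big(z\prod_{p\in Q^\circ}\rho(p)^{n_p}\Big)=z\prod_{p\in Q^\circ}\eta(p)^{n_p}.$$
\end{definition}

\begin{proposition}\label{phi}
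For each integer $m\ge0$ the space $\cR_m$ is compact, and $\Phi$ restricts to a continuous $S^1$-equivariant map $\cR_m\to Z_m$. If $m\ge1$, then $\|h\|_{W^{1,1}}<1+2\pi m$ for all $h\in\Phi(\cR_m)$.
\end{proposition}

\begin{proof}
The map
$$S^1\times(Q\times\{\pm1\})^m\to\cR_m,\qquad\big(z,(p_i,\epsilon_i)_i\big)\mapsto z\prod_i\rho(p_i)^{\epsilon_i}$$
is a continuous surjection from a compact space to a Hausdorff space, and hence a quotient map. Since $\Phi\circ\rho=\eta$ on all of $Q$, including the boundary, its composite with $\Phi$ is $z\prod_i\eta(p_i)^{\epsilon_i}$. This is continuous, so $\Phi$ is continuous on $\cR_m$. Equivariance is clear. Each of the $m$ factors $\eta(p_i)^{\epsilon_i}$ is a curve of length less than $2\pi$, and length is subadditive under products. This gives the bound.
\end{proof}

Regard $S^{2m+1}$ as the unit sphere in the space of complex polynomials of degree at most $m$. We obtain a continuous odd map
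\begin{equation}\label{beta}
\beta_m\colon S^{2m+1}\to Z_m,\qquad \beta_m(A)=\Phi([A]).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, first half]
Let $m=\lfloor n/2\rfloor\ge1$. Since $n\le2m+1$, the Borsuk--Ulam theorem gives a zero $A$ of the odd map $\psi\circ\beta_m\colon S^{2m+1}\to\R^n$. By Proposition~\ref{phi}, the function $h=\beta_m(A)$ has norm less than $1+2\pi m$.
\end{proof}

\section{Improving the bound for linear maps}\label{sec:linear}

Any two points of $S^1$ are joined by an arc of length at most $\pi$, but this arc cannot be chosen continuously. For linear maps we avoid the difficulty by first finding a discontinuous zero and then smoothing that one function.

For $f=(f_1,\dots,f_n)\in L^1([0,1];\C^n)$ and measurable $h\colon[0,1]\to S^1$ set
$$\Psi(h)=\Re\int_0^1f(x)h(x)\,dx\in\R^n.$$
By dominated convergence $\Psi$ is continuous in the $L^1$-norm.

\begin{proposition}\label{smoothing}
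Let $g_0$ be a real step function with $\Psi(e^{ig_0})=0$, and let $\varepsilon>0$. Then there is a smooth real function $g$ with $\Psi(e^{ig})=0$ and $\Var g<\Var g_0+\varepsilon$.
\end{proposition}

Following Rutherfoord~\cite{rutherfoord}, we correct the smoothing error near Lebesgue points of $f$ and apply Brouwer's fixed point theorem. Each of his corrections costs a full turn. Ours have arbitrarily small amplitude, and they are found by a separation argument like the one for needle variations in optimal control~\cite{pontryagin}.

\begin{proof}
We may assume $f\ne0$. After discarding redundant equations, we may also assume that $f_1,\dots,f_n$ are linearly independent over $\R$. Let $h_0=e^{ig_0}$ and $L=2n^2$, and fix $\delta>0$ with $2L\delta<\varepsilon$. Let $E\subset(0,1)$ be the set of Lebesgue points of $f$ near which $g_0$ is constant. This set has full measure. Consider the vectors
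$$v(x,\alpha)=\Re\big(f(x)h_0(x)(e^{i\alpha}-1)\big),\qquad x\in E,\quad|\alpha|\le\delta.$$

We claim that they generate $\R^n$ as a convex cone. If not, some nonzero $\lambda\in\R^n$ has nonpositive inner product with all of them. Put $f_\lambda=\sum_j\lambda_jf_j$. For each $x\in E$ the function $\alpha\mapsto\Re(f_\lambda(x)h_0(x)e^{i\alpha})$ then has a local maximum at $0$, which forces $f_\lambda(x)h_0(x)=|f_\lambda(x)|$. Therefore
$$0=\langle\lambda,\Psi(h_0)\rangle=\int_0^1|f_\lambda(x)|\,dx,$$
contradicting linear independence. This proves the claim.

By Carath\'eodory's theorem for cones, each of the $2n$ signed coordinate vectors is a nonnegative combination of $n$ vectors $v(x,\alpha)$. So there are pairs $(x_l,\alpha_l)$, not necessarily distinct, and continuous functions $s_l\colon\R^n\to[0,\infty)$ with $s_l(0)=0$, for $l=1,\dots,L$, such that
$$\sum_{l=1}^Ls_l(y)\,v(x_l,\alpha_l)=y\qquad\text{for all }y\in\R^n.$$
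Choose a closed ball $D$ about the origin, of radius $\kappa>0$, on which all $s_l\le1$. For $r>0$ and $y\in D$ let
$$I_l(y)=\big[x_l+lr,\ x_l+(l+s_l(y))r\big),\qquad g^y=g_0+\sum_{l=1}^L\alpha_l\mathbf 1_{I_l(y)}.$$
If $r$ is small, then for all $y\in D$ these intervals are pairwise disjoint and contained in $(0,1)$, and $h_0=h_0(x_l)$ on $I_l(y)$. Since $\Psi(h_0)=0$, it follows that
$$\big|\Psi(\exp(ig^y))-ry\big|\le2\sum_{l=1}^L\int_{x_l}^{x_l+(L+1)r}|f(x)-f(x_l)|\,dx.$$
The right side does not depend on $y$, and it is $o(r)$ because the $x_l$ are Lebesgue points. Fix $r$ so small that it is at most $r\kappa/2$.

The map $(\sigma,y)\mapsto\Psi(\exp(iM_\sigma g^y))$ is continuous on the compact set $[0,1]\times D$. Hence for some $\sigma>0$ we have $|\Psi(\exp(iM_\sigma g^y))-ry|\le r\kappa$ for all $y\in D$. This says that
$$y\mapsto y-r^{-1}\Psi(\exp(iM_\sigma g^y))$$
maps $D$ to itself. By Brouwer's theorem it has a fixed point $y$. The smooth function $g=M_\sigma g^y$ then satisfies $\Psi(e^{ig})=0$ and $\Var g\le\Var g_0+2L\delta<\Var g_0+\varepsilon$.
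\end{proof}

We can now prove a form of Theorem~\ref{linear} that counts real equations, as Theorem~\ref{main} does.

\begin{theorem}\label{reallinear}
For every $f\in L^1([0,1];\C^n)$ and $\varepsilon>0$ there is $h\in Z$ with $\Psi(h)=0$ and
$$\|h\|_{W^{1,1}}<1+\pi\lfloor n/2\rfloor+\varepsilon.$$
\end{theorem}

\begin{proof}
The first step is Pinkus' argument~\cite{pinkus} with complex coordinates. Let $m=\lfloor n/2\rfloor$. For $z=(z_0,\dots,z_m)\in S^{2m+1}$ divide $[0,1]$ into consecutive intervals of lengths $|z_0|^2,\dots,|z_m|^2$. Let $h_z$ equal $z_k/|z_k|$ on the $k$th interval whenever $z_k\neq0$. The map $z\mapsto h_z$ is odd and continuous into $L^1$, so $\Psi(h_z)=0$ for some $z$ by the Borsuk--Ulam theorem.

This $h_z$ has at most $m$ jumps. Taking a shortest arc at each of them, we write $h_z=e^{ig_0}$ for a step function $g_0$ with $\Var g_0\le\pi m$. Proposition~\ref{smoothing} finishes the proof.
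\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Apply Theorem~\ref{reallinear} to the $2n$ functions $f_1,if_1,\dots,f_n,if_n$.
\end{proof}

For completeness we recall the matching example from~\cite[Thm.~6.1]{fs}. If $h\in Z$ has length at most $\pi$ on a nondegenerate interval $I$, then $h(I)$ is a connected subset of a closed half circle, and so $\int_Ih\ne0$. Annihilating the indicator functions of $n$ disjoint intervals therefore requires length greater than $\pi n$.

\section{A lower bound and the coindex}\label{sec:lower}

We now show that nonlinear maps can require twice the length that linear maps do. The space $Z_a$ consists of $\lfloor a\rfloor+1$ layers, and by Corollary~\ref{theta} each layer has an odd map to $S^1$. We combine these maps as in the usual proof that the $\Z/2$-genus is subadditive.

\begin{proposition}\label{nozero}
Let $a\ge0$ and $m=\lfloor a\rfloor$. There is an odd Lipschitz map $\psi\colon L^1([0,1];\C)\to\C^{m+1}$ with no zero in $Z_a$.
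\end{proposition}

\begin{proof}
Consider the closed sets $Z_a\supset Z_{a-1}\supset\dots\supset Z_{a-m}\supset Z_{a-m-1}=\emptyset$. For $0\le j<m$ let $d_j(h)$ be the distance from $h$ to $Z_{a-j-1}$, and let $d_m=1$. Define $\chi_j\colon Z_{a-j}\to\C$ by
$$\chi_j(h)=\begin{cases}d_j(h)\,\theta_{a-j}(h)&\text{if }h\notin Z_{a-j-1},\\0&\text{if }h\in Z_{a-j-1}.\end{cases}$$
This function is continuous and odd. Extend it to $Z_a$ by Tietze's theorem, and replace the extension by its odd part, which does not change it on $Z_{a-j}$. Every point of $Z_a$ lies in some $Z_{a-j}\setminus Z_{a-j-1}$, where $\chi_j\neq0$. So $\chi=(\chi_0,\dots,\chi_m)\colon Z_a\to\C^{m+1}$ is continuous, odd, and nowhere zero.

It remains to pass to a Lipschitz map. Let $\langle\cdot,\cdot\rangle$ be the real inner product on $\C^{m+1}$. Since $Z_a$ is a separable metric space, it is covered by a sequence of open balls with centers $h_i\in Z_a$ and radii $r_i\le1$ such that $\langle\chi(h),\chi(h_i)\rangle>0$ for all $h\in Z_a$ in the $i$th ball. For $h\in L^1([0,1];\C)$ put $b_i(h)=\max(0,r_i-\|h-h_i\|_1)$ and
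$$\psi(h)=\sum_{i\ge1}2^{-i}\big(b_i(h)-b_i(-h)\big)\frac{\chi(h_i)}{|\chi(h_i)|}.$$
This map is odd and $2$-Lipschitz. Let $h\in Z_a$. As $\chi$ is odd, all the numbers $b_i(h)\langle\chi(h),\chi(h_i)\rangle$ and $-b_i(-h)\langle\chi(h),\chi(h_i)\rangle$ are nonnegative, and at least one is positive. Hence $\langle\chi(h),\psi(h)\rangle>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, second half]
We may assume $\varepsilon\le2\pi$. Apply Proposition~\ref{nozero} with $a=\lfloor n/2\rfloor-\varepsilon/(2\pi)$. Then $\lfloor a\rfloor+1=\lfloor n/2\rfloor$, so the target of $\psi$ embeds linearly in $\R^n$.
\end{proof}

\begin{theorem}\label{coindex}
For every $a\ge0$ we have $\coind Z_a=2\lfloor a\rfloor+1$. In particular, $\coind Y_n=2\lfloor n/2\rfloor+1$.
\end{theorem}

\begin{proof}
Let $m=\lfloor a\rfloor$. By~\eqref{beta} and Proposition~\ref{nozero} there are continuous odd maps $S^{2m+1}\to Z_a\to S^{2m+1}$. The claim follows from the Borsuk--Ulam theorem.
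\end{proof}

\section{The homotopy type}\label{sec:homotopy}

Our last goal is to show that $\Phi\colon\cR_{\lfloor a\rfloor}\to Z_a$ is a homotopy equivalence. The group $Z/S^1$ is the quotient of $X$ by $G$. Likewise $\cR/S^1$, the reduced free abelian group on the Riemann sphere, is the quotient by $G$ of the reduced free abelian group on a disc. The latter quotient is the model for the classifying space of $G$ given by Dold and Thom~\cite{doldthom} and McCord~\cite{mccord}. Our argument is a filtered version of the uniqueness of classifying spaces.

We use the following standard facts. Here ANR means absolute neighborhood retract for metrizable spaces. For (F1)--(F3) see~\cite{hanner}, \cite{hu}, and \cite[Ch.~6]{sakai}.

\begin{enumerate}
\item[(F1)] Convex subsets of normed spaces, finite CW complexes, and finite products of ANRs are ANRs.
\item[(F2)] Suppose a metrizable space $W$ has an ANR subspace $W'$ and a homotopy $H_\sigma\colon W\to W$ with $H_0=\mathrm{id}$ and $H_\sigma(W)\subset W'$ for all $\sigma>0$. Then $W$ is an ANR.
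\item[(F3)] Let $W$ be an ANR and $A\subset W$ a closed ANR. Then the inclusion is a cofibration. If $A\to A'$ is a map to an ANR and $A'\cup_AW$ is metrizable, then $A'\cup_AW$ is an ANR (Borsuk--Whitehead--Hanner).
\item[(F4)] Consider a map between two diagrams of the form $A'\leftarrow A\hookrightarrow W$, in both of which the inclusion is a closed cofibration. If its three components are homotopy equivalences, then so is the induced map of pushouts~\cite[7.5.7]{brown}. This gluing lemma holds in every cofibration category~\cite[Ch.~II, \S1]{baues}, and in particular for $S^1$-spaces with equivariant cofibrations and homotopies.
\end{enumerate}

We first construct a counterpart of $X$ for $\cR$. Let $C$ be the disc obtained from $Q$ by collapsing the three sides $s=0$, $s=1$, $t=0$ to a base point. Its boundary circle $\partial C$ is the image of the side $t=1$. Let $\mu(p)=\int_0^1c_p$ and define
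$$b\colon Q\to X\times\cR,\qquad b(p)=\big(c_p-\mu(p),\ \e(-\mu(p))\rho(p)\big).$$
This map is continuous and sends the three collapsed sides to the neutral element, so it descends to $C$.

\begin{definition}
Let $\wh X$ be the subgroup of $X\times\cR$ generated by $b(C)$, written additively and given the subspace topology. Denote the two projections by $F\colon\wh X\to X$ and $\wh\e\colon\wh X\to\cR$.
\end{definition}

Since $\Phi\circ\rho=\eta$, checking on generators gives
\begin{equation}\label{compat}
\Phi\circ\wh\e=\e\circ F.
\end{equation}
The functions $k_s=\mathbf 1_{[s,1]}-(1-s)$ for $0<s<1$ form a basis of $G$, and $b(s,1)=(k_s,\e(k_s))$. We identify $G$ with the subgroup generated by $b(\partial C)$, via the topological embedding $k\mapsto(k,\e(k))$. Then $F$ is the identity on $G$. Every $u\in\wh X$ has the form
$$u=\sum_{p\in Q^\circ}n_p\,b(p)+k,\qquad k\in G.$$
This expression is unique, because $\wh\e(u)$ is a constant times $\prod\rho(p)^{n_p}$. So $\wh X$ is, as a group, the reduced free abelian group on $C$.

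For such $u\in\wh X$ put $\nu(u)=\sum|n_p|$, and for $u=g+k\in X$ put $\nu(u)=\Var g$. In both cases put $N(u)=\nu(u)+\Var k$. For real $a$ and integers $j\ge0$ define
$$T(a,j)=\{u\in X:\nu(u)\le a,\ N(u)\le a+j\},\qquad G_j=\{k\in G:\Var k\le j\},$$
and define $\wh T(a,j)\subset\wh X$ by the same inequalities. Note that $T(a,0)=X_a$. Accordingly we write $\wh X_a=\wh T(a,0)$. We also write $\wh Z_a=\cR_{\lfloor a\rfloor}$ for $a\ge0$ and $\wh Z_a=\emptyset$ for $a<0$. For $p\in Q^\circ$ the function $F(b(p))$ lies in $P$ and has variation less than $1$. Therefore $F$ maps $\wh T(a,j)$ into $T(a,j)$.

\begin{proposition}\label{pieces}
Let $a\ge0$ and $j\ge0$. The spaces $\wh T(a,j)$ and $G_j$ are finite CW complexes. The spaces $X_a$ and $\wh X_a$ are contractible ANRs.
\end{proposition}

\begin{proof}
Let $m=\lfloor a\rfloor$. The set $\wh T(a,j)$ consists of all sums of $m$ terms $\pm b(p)$ with $p\in C$ and $j$ terms $\pm b(p)$ with $p\in\partial C$. Being Hausdorff, it is thus a quotient of the compact space $(C\vee C)^m\times(\partial C\vee\partial C)^j$, where the wedge summands record the signs.

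Write $(C,\partial C)$ as the realization of a pair $(K,K')$ of finite pointed simplicial sets. The realization of the reduced free simplicial abelian group $\widetilde\Z[K]$ is, as a group, the reduced free abelian group on $C$, and realization preserves finite products and images. Hence the quotient above is the realization of the image of the signed sum map $(K\vee K)^m\times(K'\vee K')^j\to\widetilde\Z[K]$. This image is a finite simplicial set. The case $m=0$ covers $G_j=\wh T(0,j)$.

The pointed homotopy $(s,t)\mapsto(s,\sigma t)$ contracts $C$. Applied term by term, it gives well-defined maps $\wh X_a\to\wh X_a$. They form a contraction of $\wh X_a$, which is continuous because $(C\vee C)^m\times[0,1]\to\wh X_a\times[0,1]$ is a quotient map.

Finally, $M_\sigma$ is a homotopy of $X_a$ that starts at the identity and has values in the convex set $P\cap X_a$ for $\sigma>0$. So $X_a$ is contractible, and it is an ANR by (F1) and (F2).
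\end{proof}

The next proposition builds $Z_a$ from $Z_{a-1}$ by attaching $S^1\times X_a$. It also builds the spaces along which we attach.

\begin{proposition}\label{pushouts}
For $a\ge0$ and $j\ge0$ the squares
\begin{center}
\begin{tikzcd}
T(a-1,1)\times G_j \arrow[hook]{r}\arrow{d}{+} & X_a\times G_j\arrow{d}{+}\\
T(a-1,j+1)\arrow[hook]{r} & T(a,j)
\end{tikzcd}
\qquad
\begin{tikzcd}
S^1\times T(a-1,1)\arrow[hook]{r}\arrow{d}{\pi_a} & S^1\times X_a\arrow{d}{\pi_a}\\
Z_{a-1}\arrow[hook]{r} & Z_a
\end{tikzcd}
\end{center}
are pushouts of topological spaces, and their horizontal maps are closed inclusions. The same holds with $\wh T,\wh X,\wh Z$ in place of $T,X,Z$ and with $\wh\pi_a(z,u)=z\,\wh\e(u)$ in place of $\pi_a$.
\end{proposition}

\begin{proof}
Let $\varphi\colon W\to W'$ be continuous and closed, let $A'\subset W'$ be closed, and put $A=\varphi^{-1}(A')$. If $\varphi$ maps $W\setminus A$ bijectively onto $W'\setminus A'$, then $A'\cup_AW\to W'$ is a continuous closed bijection, and hence a homeomorphism. We check these hypotheses for the right vertical maps.

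We start with closedness. All spaces in the hatted squares are compact and metrizable, so only the other two squares need an argument. For the second square it is Proposition~\ref{lift}. The sets $T(a,j)=\e^{-1}(Z_a)\cap X_{a+j}$ are closed in $X$. Addition $X_a\times G_j\to X$ is a closed map, since $X_a$ is closed in the topological group $X$ and $G_j$ is compact.

The rest of the proof is the same with and without hats. In each square, the preimage of the lower left space under the right vertical map is cut out by the condition $\nu(u)\le a-1$ on $u\in X_a$. This is the condition $u\in T(a-1,1)$. If instead $u\in X_a$ has $\nu(u)>a-1$, then the $G$-component of $u$ has variation less than $1$ and vanishes.

For the first square, an element of $T(a,j)\setminus T(a-1,j+1)$ has $a-1<\nu\le a$. Its $G$-component has variation less than $j+1$, and so lies in $G_j$. The element is therefore a sum $u+k$ with $u\in X_a\setminus T(a-1,1)$ and $k\in G_j$ in exactly one way. For the second square, the required bijectivity is Proposition~\ref{lift} without hats, and unique factorization in $\cR$ with hats.
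\end{proof}

\begin{proof}[Proof of Theorem~\ref{homotopy}]
We prove the following statements by induction on $\lfloor a\rfloor$, for all $j\ge0$ at once:
\begin{enumerate}
\item[(1)] $T(a,j)$, $Z_a$, and $\wh Z_a$ are ANRs.
\item[(2)] $F\colon\wh T(a,j)\to T(a,j)$ is a homotopy equivalence.
\item[(3)] $\Phi\colon\wh Z_a\to Z_a$ is an $S^1$-equivariant homotopy equivalence.
\end{enumerate}
For $a<0$ all these spaces are empty. Let $a\ge0$, and assume the statements for $a-1$.

In each of the four squares of Proposition~\ref{pushouts}, the three spaces other than the pushout are ANRs, by the induction hypothesis, Proposition~\ref{pieces}, and (F1). The pushouts are metrizable, so (F3) gives~(1). It also shows that $T(a-1,1)\subset X_a$ and $\wh T(a-1,1)\subset\wh X_a$ are closed cofibrations. Their products with $G_j$ are then closed cofibrations, and their products with $S^1$ are equivariant closed cofibrations.

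Since $F$ is a homomorphism that fixes $G$, it maps the hatted first square to the first square. On the two left corners it gives homotopy equivalences by the induction hypothesis. On the upper right corner it gives a homotopy equivalence because $\wh X_a$ and $X_a$ are contractible. Now (F4) gives~(2).

By~\eqref{compat}, the maps $\mathrm{id}\times F$ and $\Phi$ send the hatted second square to the second square. For the same reasons as before, they are equivariant homotopy equivalences on the two left corners and on the upper right corner. Now (F4) gives~(3).
\end{proof}

Although $Z_a$ has odd maps to and from $S^{2\lfloor a\rfloor+1}$, it has the homotopy type of a sphere only for $a<1$:

\begin{corollary}\label{cor:top}
Let $a\ge0$ and $m=\lfloor a\rfloor$. Then $H^{2m+1}(Z_a;\Z)\cong\Z^{m+1}$, and $H^d(Z_a;\Z)=0$ for $d>2m+1$. If $m=0$, then $Z_a\simeq S^1$. If $m=1$, then $Z_a\simeq S^2\vee S^3\vee S^3$.
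\end{corollary}

\begin{proof}
By Theorem~\ref{homotopy} we may work with $\cR_m$. We have $\cR_0=S^1$. The space $\cR_1$ is the union of the $3$-spheres $\{[A]:\deg A\le1\}$ and $\{[1/B]:\deg B\le1\}$, which meet in the great circle of constants. This circle is null-homotopic in both spheres, so $\cR_1\simeq S^3\vee S^3\vee\Sigma S^1$.

For general $m\ge1$ and $0\le i\le m$, let $U_i\subset\C^m$ be the set of pairs $(A,B)$ of coprime monic polynomials of degrees $i$ and $m-i$. It is the complement of the zero set of the resultant, so it is open and connected. The map $(z,A,B)\mapsto z[A/B]$ is a continuous bijection
$$\coprod_{i=0}^m S^1\times U_i\to\cR_m\setminus\cR_{m-1}.$$
Its inverse is continuous too. Indeed, given a convergent sequence on the right, pass to a subsequence on which $i$ is constant and the unit vectors in the directions of $zA$ and $B$ converge. Since the limit is not in $\cR_{m-1}$, the limiting polynomials are coprime of degrees exactly $i$ and $m-i$. Hence $(z,A,B)$ converges in $S^1\times U_i$.

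So $\cR_m\setminus\cR_{m-1}$ is an orientable $(2m+1)$-manifold with $m+1$ components. As $(\cR_m,\cR_{m-1})$ is a pair of compact ANRs, its cohomology is the compactly supported cohomology of this manifold. That is $\Z^{m+1}$ in degree $2m+1$ and zero above. By induction $H^d(\cR_{m-1};\Z)=0$ for $d\ge2m$, and the long exact sequence of the pair completes the proof.
\end{proof}

We have not computed the cohomology in lower degrees for $m\ge2$. Spaces of coprime polynomials such as the $U_i$ were studied by Segal~\cite{segal}, which suggests an approach to the following problem.

\begin{problem}
Compute the integral cohomology ring of $\cR_m$.
\end{problem}

\end{document}
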